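# Suppressing Intrinsic Curvature without Slowing Gravitational Waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** In suppressed intrinsic curvature gravity, one coupling $\lambda$ rescales both the curvature term of the Friedmann equation and the squared speed of gravitational waves. Observations therefore leave no room for an appreciable suppression. We construct a local, generally covariant theory with the same Friedmann equation, $k_{\rm eff}=(1+\lambda)k$, in which gravitational waves are luminal for every $\lambda$. This includes complete cancellation, $\lambda=-1$. The coupling acts on the curvature of an auxiliary metric on closed spatial leaves, and the action contains no background geometry. In flat topology the theory is General Relativity. In curved topology its field equations select a constant mean curvature foliation. A nonlinear Hamiltonian analysis gives two gravitational degrees of freedom, for all hyperbolic data obeying the energy conditions and for an open set of spherical data. FLRW solutions have no ghost or gradient instability, and Kerr–Newman black holes of any spin are exact solutions. The construction is unique among lapse-linear modifications of the gravitational potential that produce no anisotropic stress.

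## 1 Introduction

Spatial curvature plays two roles in General Relativity (GR). It shapes the geometry through which light travels. It also acts as a source in the Friedmann equation, where its slow dilution causes the flatness problem. The two roles can be tested separately, and data have been analysed with an independent parameter for each [2, 3]. Shimon and Rephaeli [3] report a preference for unequal values in some combinations of datasets. Such analyses are phenomenological and call for an underlying theory.

Ben-Dayan and Emtsova [1] proposed one. They add $\frac12\lambda\,{}^{(3)}R$ to the Lagrangian and describe the foliation covariantly by a scalar field. When $\lambda$ is a coupling constant, geodesics feel the curvature $k$ while the expansion obeys

$$H^2=\frac{\rho+\Lambda}{3}-\frac{(1+\lambda)k}{a^2}.\tag{1.1}$$

The same term, however, gives gravitational waves the speed $\sqrt{1+\lambda}$. GW170817 [4] then requires $|\lambda|<10^{-14}$. At $\lambda=-1$, where the curvature is cancelled, the waves do not propagate at all. A similar link exists throughout Horndeski theory, where the curvature terms of the background equations carry the coefficients of the tensor quadratic action [5]. Ref. [1] also leaves stability open, and it needs additional multipliers to select the foliation.

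The closest existing alternative is the topo-GR theory of Vigneron [6, 7, 8]. It subtracts from the Ricci tensor a non-dynamical reference tensor, chosen according to the topology, and obtains (1.1) with $\lambda=-1$ and luminal waves. For $k\ne0$ it has an additional scalar mode and an additional vector mode [7]. Its reference tensor can be written as $2k\,\hat\gamma_{ij}(Y)\partial_aY^i\partial_bY^j$, with $\hat\gamma$ a metric of curvature $k$. The added stress is thus that of a sigma model with Lagrangian $-k\,\hat\gamma_{ij}\nabla Y^i\cdot\nabla Y^j$, whose kinetic energy is negative for $k=-1$.

Our aim is to keep (1.1) without either drawback. We give a local covariant action with the following properties for every real $\lambda$.

1. FLRW solutions with closed leaves obey (1.1) for $k=0,\pm1$ and any matter. The action contains neither $k$ nor a reference geometry.
2. Gravitational waves are luminal on every background.
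3. There are two gravitational degrees of freedom at the nonlinear level, under the conditions stated in Section 4.
4. FLRW solutions with an ordinary fluid have no ghost or gradient instability.
5. Kerr–Newman black holes are exact solutions for any spin.

To our knowledge no earlier theory combines the first three properties. Several ingredients have precedents. Subtracting a topological curvature is the idea of [6]. Powers of the total spatial volume occur in the action of scale-invariant gravity [9]. A constant mean curvature (CMC) foliation with no extra mode is characteristic of the cuscuton [10, 11]. Its energy density, however, depends on the mean curvature, so it cannot cancel $k/a^2$ for arbitrary matter. Making a global term local with non-propagating fields is familiar from vacuum energy sequestering [12].

Section 2 collects the geometry we need. Section 3 constructs the theory, and Section 4 counts its degrees of freedom. Section 5 treats cosmology, gravitational waves and black holes. Section 6 gives our conclusions.

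## 2 Geometric preliminaries

*Conventions.* The signature is $(-,+,+,+)$ and $8\pi G=c=1$. Indices $a,b$ refer to spacetime and $i,j,l,m$ to space. All fields are smooth. The leaves are the level sets of a scalar $A$ with timelike gradient, and their unit normal is $n_a$. Except in Section 5.5, they are copies of a closed, connected, oriented three-manifold $\Sigma$. With $t=A$,

$$ds^2=-N^2dt^2+\gamma_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt),\qquad N>0 .\tag{2.1}$$

The expansion $\Theta$ and the shear $\sigma_{ij}$ are defined by

$$\Theta_{ij}=\frac1{2N}(\partial_t-\mathcal L_\beta)\gamma_{ij}=\tfrac13\Theta\gamma_{ij}+\sigma_{ij},\qquad \sigma^2=\sigma_{ij}\sigma^{ij}.\tag{2.2}$$

The connection and Laplacian of $\gamma$ are $D_i$ and $\Delta$. The volume of a leaf is $V$, and $\langle y\rangle=V^{-1}\int\sqrt\gamma\,y\,d^3x$.

Matter is minimally coupled, with no derivatives of the metric in its Lagrangian. Normal observers measure energy density $\rho$, momentum density $J_i$, mean pressure $p$ and anisotropic stress $\tau_{ij}$.

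We assume that $\Sigma$ admits a metric $\hat\gamma$ of constant curvature $k\in\{0,\pm1\}$, as it does in any FLRW model. Four standard facts will be used.

**(i)** Suppose a three-metric $f$ has Einstein tensor $\bar G_{ij}=-\frac16\chi f_{ij}$. Then $\chi$ is its scalar curvature and is constant by the Bianchi identity. In three dimensions $f$ then has constant sectional curvature.

**(ii)** The fundamental group fixes $k$. For $k=\pm1$ it also fixes the volume $v$ of $\hat\gamma$. This is $2\pi^2/|\pi_1(\Sigma)|$ for $k=1$, and is a topological invariant by Mostow rigidity [13] for $k=-1$. Every constant curvature metric of volume $V$ therefore has scalar curvature

$$\bar R=\frac{6k}{a^2},\qquad a:=(V/v)^{1/3}.\tag{2.3}$$

For $k=0$ we fix $v$ arbitrarily.

**(iii)** Two volume forms with the same total volume are related by a diffeomorphism, which can be chosen to depend smoothly on parameters [14]. The diffeomorphisms preserving a volume form act transitively on $\Sigma$ [15].

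**(iv)** A closed hyperbolic manifold has no metric of everywhere non-negative scalar curvature [16].

## 3 Theory with an auxiliary leaf metric

### 3.1 Terms without anisotropic stress

The term used in [1] belongs to the class

$$\Delta S=-\int dt\int_\Sigma d^3x\,N\,\mathcal E[\gamma],\tag{3.1}$$

where $\mathcal E$ is a scalar density that depends smoothly and covariantly on $\gamma$. We allow this dependence to be nonlocal. The choice $\mathcal E\propto\sqrt\gamma\,{}^{(3)}R$ changes the wave speed because its variation has a trace-free part. Let us find all terms (3.1) whose variation has no trace-free part for any $N$ and $\gamma$.

Since $N>0$ is arbitrary, the requirement says that $\delta\mathcal E=0$ for every trace-free $\delta\gamma_{ij}$. Any two metrics with the same volume form are joined by a path with trace-free velocity: interpolate linearly and rescale pointwise to keep the determinant fixed. Hence $\mathcal E$ depends only on the volume form.

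By covariance, the function $\mathcal E/\sqrt\gamma$ is then invariant under all volume-preserving diffeomorphisms. Fact (iii) shows that it is constant on $\Sigma$ and that its value depends only on $V$. So

$$\mathcal E=\sqrt\gamma\,\rho_\lambda(V).\tag{3.2}$$

If $\mathcal E$ is local in $\gamma$, then $\rho_\lambda$ is a cosmological constant, because $V$ can be changed without changing $\gamma$ near a given point. A local realization thus needs additional fields.

Requiring (1.1) for all $a$ fixes the remaining function:

$$\rho_\lambda=-\frac{3\lambda k}{a^2}=-\frac\lambda2\,\bar R .\tag{3.3}$$

Within this class there is therefore exactly one candidate. It is nonlocal and contains the topological numbers $k$ and $v$. We now obtain it from a local action that contains neither.

### 3.2 The action and its covariance

Introduce a Riemannian metric $f_{ij}$ on each leaf, a symmetric tensor $\Xi^{ij}$, and scalars $\chi$ and $\zeta$. Bars refer to $f$. The action is

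$$\boxed{S=\frac12\int d^4x\sqrt{-g}\,\Big[R-2\Lambda+\lambda\chi+\Xi^{ij}E_{ij}+\zeta\big(\sqrt{f/\gamma}-1\big)\Big]+S_{\rm m}}\tag{3.4}$$

with

$$E_{ij}=\bar G_{ij}+\tfrac16\chi f_{ij}.$$

All fields are varied, including $A$. Matter couples only to $g$.

The action is local and generally covariant. Indeed, $f$ and $\Xi$ may be regarded as spacetime tensors of which only the pull-backs to the leaves enter. The connection of $f$ differs from $D$ by the tensor $\frac12(f^{-1})^{lm}(D_if_{jm}+D_jf_{im}-D_mf_{ij})$. Hence $\bar G_{ij}$ is a local expression in $g$, $A$ and $f$.

Since $\nabla_aA\neq0$, the Noether identity for diffeomorphisms makes the $A$ equation a consequence of the others. We may therefore set $A=t$. After an invertible rescaling of $\Xi$ and $\zeta$, the addition to the GR action is

$$S_{\rm aux}=\frac12\int dt\,d^3x\,\Big[\lambda N\sqrt\gamma\,\chi+\sqrt f\,\Xi^{ij}E_{ij}+\zeta(\sqrt f-\sqrt\gamma)\Big].\tag{3.5}$$

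It contains no time derivatives.

### 3.3 Field equations

Varying $\Xi$ and $\zeta$ gives

$$E_{ij}=0,\qquad \sqrt f=\sqrt\gamma .\tag{3.6}$$

By facts (i) and (ii), $f$ has constant curvature and $\chi=\bar R=6k/a^2$. Thus $k$ and $v$ appear as consequences of the field equations.

Let $\mathcal P$ be the linearization of $E_{ij}$ with respect to $f$ at fixed $\chi$, and move the indices of auxiliary tensors with $f$. Up to sign, $\mathcal P$ is the Hessian of $\int\sqrt f\,(R[f]-\chi/3)$ at a critical point, so it is symmetric. It satisfies

$$\mathcal P\big(\bar D_{(i}\eta_{j)}\big)=0,\qquad \bar D^i(\mathcal Ph)_{ij}=0,\qquad \mathcal Pf=\tfrac16\chi f .\tag{3.7}$$

The first identity expresses diffeomorphism invariance, and the second is its adjoint. The third holds because $\bar G_{ij}$ is unchanged by a constant rescaling of $f$.

Varying $\chi$ and $f$ now gives

$$f_{ij}\Xi^{ij}=-6\lambda N,\qquad (\mathcal P\Xi)_{ij}+\tfrac12\zeta f_{ij}=0 .\tag{3.8}$$

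The divergence of the second equation shows that $\zeta$ is constant on each leaf. Next integrate its trace over $\Sigma$, using the symmetry of $\mathcal P$ and (3.7). This gives $-\lambda\chi V\langle N\rangle+\frac32\zeta V=0$, that is,

$$\zeta=\tfrac23\lambda\chi\langle N\rangle .\tag{3.9}$$

Conversely, the auxiliary equations can be solved for any $N$ and $\gamma$. By fact (iii) there are diffeomorphisms $\varphi_t$ such that $f=a^2\varphi_t^*\hat\gamma$ has the volume form of $\gamma$. Solve the Poisson equation $\bar D_i\eta^i=-6\lambda(N-\langle N\rangle)$ for a gradient field $\eta$, and put

$$\Xi_{ij}=-2\lambda\langle N\rangle f_{ij}+\bar D_{(i}\eta_{j)} .\tag{3.10}$$

By (3.7), this solves (3.8) with $\zeta$ given by (3.9).

The solution for $(f,\Xi)$ is not unique, but it can be chosen separately on each leaf, and only $\chi$ and $\zeta$ enter the metric equations. The auxiliary fields therefore carry no initial data.

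Finally, varying $N$ in (3.5) gives the energy density $-\frac12\lambda\chi=\rho_\lambda$. The shift does not appear. Varying $\gamma_{ij}$ gives an isotropic pressure $\frac12\lambda\chi-\zeta/2N$. With (3.9), the theory is equivalent to the matter equations together with

$$G_{ab}+\Lambda g_{ab}=T_{ab}+T^{(\lambda)}_{ab},\qquad T^{(\lambda)}_{ab}=\rho_\lambda\Big(-g_{ab}+\frac23\frac{\langle N\rangle}{N}\gamma_{ab}\Big).\tag{3.11}$$

These are also the Euler–Lagrange equations of GR supplemented by (3.1)–(3.3). The density $\rho_\lambda$ involves no integration constant, so it cannot be detuned by initial conditions.

If $\lambda k=0$, then $T^{(\lambda)}_{ab}=0$ and the theory is exactly GR. One may also treat $\lambda$ as a global Lagrange multiplier, as in [1]. Its equation $\int\sqrt{-g}\,\chi=0$ then forces $k=0$. That version selects flat topology and puts no further restriction on the GR solutions.

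### 3.4 The dynamical foliation

The tensor $T^{(\lambda)}_{ab}$ has perfect fluid form with velocity $n^a$ and $\rho_\lambda+p_\lambda=\frac23\rho_\lambda\langle N\rangle/N$. The spatial part of its divergence, $D_ip_\lambda+(\rho_\lambda+p_\lambda)D_i\ln N$, vanishes identically. Since $\dot V=V\langle N\Theta\rangle$, we have $\dot\rho_\lambda=-\frac23\rho_\lambda\langle N\Theta\rangle$. Hence

$$\nabla^aT^{(\lambda)}_{ab}=\frac{2\rho_\lambda}{3N}\big(\langle N\rangle\Theta-\langle N\Theta\rangle\big)\,n_b .\tag{3.12}$$

Matter is separately conserved, so this must vanish. For $\lambda k\ne0$, **the field equations force $\Theta$ to be constant on each leaf**. No slicing condition has to be added. For $\lambda k=0$ the foliation is arbitrary, and the equations below describe GR in CMC gauge.

Label the leaves so that $\langle N\rangle=1$. Then $\Theta=3H$ with $H=\dot a/a$. The $3+1$ form of (3.11) consists of the constraints

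$$3H^2=\Lambda+\rho+\tfrac12\sigma^2-\tfrac12\big({}^{(3)}R+\lambda\bar R\big),\qquad D_j\sigma^j{}_i=-J_i,\tag{3.13}$$

the evolution equations

$$
\begin{aligned}
(\partial_t-\mathcal L_\beta)\gamma_{ij}&=2N(H\gamma_{ij}+\sigma_{ij}),\\
(\partial_t-\mathcal L_\beta)\sigma^i{}_j&=-3HN\sigma^i{}_j+\big[D^iD_jN-N\,{}^{(3)}R^i{}_j\big]^{\rm TF}+N\tau^i{}_j,
\end{aligned}\tag{3.14}
$$

where TF denotes the trace-free part, and the Raychaudhuri equation

$$(-\Delta+W)N=-3\dot H-\rho_\lambda,\qquad W=3H^2+\sigma^2+\tfrac12(\rho+3p)-\Lambda-\rho_\lambda .\tag{3.15}$$

Averaging (3.15) removes $\lambda$:

$$3\frac{\ddot a}{a}=\Lambda-\Big\langle N\big[\sigma^2+\tfrac12(\rho+3p)\big]\Big\rangle .\tag{3.16}$$

Equation (3.13) displays the mechanism. At $\lambda=-1$ only the difference ${}^{(3)}R-\bar R$ gravitates. The uniform curvature imposed by the topology is removed, while local variations of curvature keep their full strength.

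## 4 Degrees of freedom

We take $\lambda k\neq0$, since otherwise the theory is GR. The auxiliary fields can be eliminated as in Section 3.3, leaving the phase space of GR with

$$\pi^{ij}=\tfrac12\sqrt\gamma\,(\Theta^{ij}-\Theta\gamma^{ij}),\qquad \Theta=-\gamma_{ij}\pi^{ij}/\sqrt\gamma .\tag{4.1}$$

The three momentum constraints are unchanged, and they are first class by spatial covariance. The smeared Hamiltonian constraint is

$$\mathcal H[N]=\mathcal H_{\rm GR}[N]+\rho_\lambda(V)\int d^3x\,N\sqrt\gamma .\tag{4.2}$$

### 4.1 The constraint algebra

The bracket of two GR terms is a momentum constraint. For the cross terms we use $\{\sqrt\gamma,\mathcal H[M]\}=M\Theta\sqrt\gamma$ and $V\rho_\lambda'=-\frac23\rho_\lambda$. The pieces proportional to $\langle NM\Theta\rangle$ cancel, leaving

$$\{\mathcal H[M],\mathcal H[N]\}\approx-\tfrac23\rho_\lambda V\big(\langle M\rangle\langle N\Theta\rangle-\langle N\rangle\langle M\Theta\rangle\big).\tag{4.3}$$

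For a positive lapse $N$, this vanishes for all $M$ exactly when $\Theta$ is constant on the leaf. Write $y^\circ=y-\langle y\rangle$. The secondary constraints are then

$$\mathcal C[y]=\int d^3x\sqrt\gamma\,y\,\Theta^\circ\approx0 .\tag{4.4}$$

Once they hold, all the brackets (4.3) vanish weakly.

The Raychaudhuri equation gives $\{\Theta,\mathcal H[N]\}\approx(\Delta-W)N-\rho_\lambda\langle N\rangle$. Therefore

$$\{\mathcal C[y],\mathcal H[N]\}\approx-\int d^3x\sqrt\gamma\;y^\circ(-\Delta+W)N .\tag{4.5}$$

Define the self-adjoint elliptic operator $Ly=[(-\Delta+W)y]^\circ$ on functions of zero mean. We call data *regular* if $L$ is invertible and

$$N_*=1-L^{-1}W^\circ\tag{4.6}$$

is positive. On regular data, (4.4) is preserved exactly when $N=\langle N\rangle N_*$. The Dirac algorithm therefore ends here.

For smearing functions of zero mean, the bracket matrix of $(\mathcal H,\mathcal C)$ has the form

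$$\begin{pmatrix}0&L\\-L&*\end{pmatrix},$$

which is invertible whatever the last entry is. These constraints form one second-class pair per point. The single remaining constraint $\mathcal H[N_*]$ is first class and generates relabellings of the leaves. The number of gravitational degrees of freedom per point is

$$\tfrac12\,(12-2\times3-2)=2 .\tag{4.7}$$

The spatially constant mode of the Hamiltonian constraint removes one canonical pair, as in GR. So there is no additional global degree of freedom either.

### 4.2 Regular data

Data with $W>0$ are regular. In that case $L$ is positive, and $N_*$ is a positive multiple of $(-\Delta+W)^{-1}1$, which is positive by the maximum principle.

**Hyperbolic topology.** Assume $\rho\ge0$ and $\rho+3p\geq0$. By fact (iv), ${}^{(3)}R<0$ at some point. At that point (3.13) gives

$$3H^2-\Lambda-\rho_\lambda=\rho+\tfrac12\sigma^2-\tfrac12{}^{(3)}R>0 .$$

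The left side is constant on the leaf, so $W>0$ everywhere. Hence **all data obeying these energy conditions are regular**, for every $\lambda$ and $\Lambda$, however large the inhomogeneities.

**Spherical topology.** On FLRW data, (3.13) gives

$$W=\tfrac32(\rho+p)-\frac{3k}{a^2},\tag{4.8}$$

in which $\lambda$ has cancelled. For $k=1$, $-\Delta\ge3/a^2$ on functions of zero mean. Thus $L\ge\frac32(\rho+p)$ and $N_*=1$. Regularity is an open condition, so the count (4.7) holds in a neighbourhood of all FLRW data with $\rho+p>0$, with no symmetry assumed.

## 5 Applications

### 5.1 FLRW universe

For $\gamma_{ij}=a^2\hat\gamma_{ij}$ and $N=1$ we have ${}^{(3)}R=\bar R$. Equations (3.13) and (3.16) become

$$H^2=\frac{\rho+\Lambda}{3}-\frac{(1+\lambda)k}{a^2},\qquad \frac{\ddot a}{a}=\frac\Lambda3-\frac{\rho+3p}{6}.\tag{5.1}$$

These are the Friedmann equations of the non-minimally coupled model of [1]. Light follows geodesics of $g$, so distances involve the unscaled $k$. The theory thus realizes the two-curvature backgrounds of [2, 3], with $1+\lambda$ as the ratio of the two parameters.

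At $\lambda=-1$ the expansion is that of a flat universe, for any curvature radius and any matter content.

### 5.2 Gravitational waves

The evolution equations (3.14) are those of GR. The coupling enters (3.13) and (3.15) only through $\rho_\lambda$, which contains no derivatives of the metric. On any background, the principal part of the linearized system is therefore that of GR in CMC gauge. In particular, high-frequency gravitational waves follow the light cone of $g$.

On FLRW, put $\gamma_{ij}=a^2(\hat\gamma_{ij}+h_{ij})$ with $h_{ij}$ transverse and traceless. Then $\sigma^i{}_j=\frac12\dot h^i{}_j$ and $\delta\,{}^{(3)}R^i{}_j=(2k-\hat\Delta)h^i{}_j/2a^2$. Equation (3.14) gives

$$\ddot h^i{}_j+3H\dot h^i{}_j+\frac{2k-\hat\Delta}{a^2}\,h^i{}_j=2\tau^i{}_j .\tag{5.2}$$

This is the GR equation, with no change in speed, friction or mass. Hence **$c_T=1$ for every $\lambda$**, and the bound of [4] places no restriction on the suppression.

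The tensor kinetic term is also that of GR. The operator $2k-\hat\Delta$ is clearly non-negative for $k\geq0$. For $k=-1$ it is positive because of the identity

$$0\le\tfrac12\int|\hat D_ih_{jl}-\hat D_jh_{il}|^2=\int h^{ij}(3k-\hat\Delta)h_{ij}.$$

### 5.3 Scalar and vector perturbations

Consider a barotropic fluid with $\rho+p>0$ and $c_s^2=dp/d\rho\geq0$. Let $n_f$ be its number density and $\mu=(\rho+p)/n_f$. For a scalar harmonic with $-\hat\Delta=\kappa^2>0$, define

$$q^2=\frac{\kappa^2-3k}{a^2},\qquad Z=1+\frac{3(\rho+p)}{2q^2}.\tag{5.3}$$

We have $q^2>0$, except for the lowest harmonics on $S^3$, which are pure gauge. Let $X$ be the perturbation of $\sqrt{\gamma/\hat\gamma}\;n_f$. In Appendix A we solve the constraints and find the quadratic Lagrangian

$$L_2=\frac{\mu}{2a\,n_fZ\kappa^2}\big(\dot X^2-\omega^2X^2\big),\qquad \omega^2=\frac{\kappa^2}{a^2Z}\Big(c_s^2-\frac{\rho+p}{2q^2}\Big).\tag{5.4}$$

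There is a single scalar mode, the sound wave of the fluid. Its kinetic coefficient is positive at every wavelength and for either sign of $k$. At short wavelengths,

$$\omega^2=c_s^2\frac{\kappa^2}{a^2}-\tfrac12(1+3c_s^2)(\rho+p)+O(\kappa^{-2}).\tag{5.5}$$

So there is no ghost and no gradient instability. Only the usual Jeans instability remains. The coupling enters (5.4) solely through the background $a(t)$.

Vector perturbations leave $N$ and $\rho_\lambda$ unchanged. They obey the GR equations and describe the non-propagating vorticity of the fluid.

### 5.4 Anisotropic closed universes

The suppression extends beyond isotropy. A left-invariant metric on $S^3$ has an orthonormal frame with structure constants $m_1,m_2,m_3>0$ and volume $16\pi^2/(m_1m_2m_3)$. Its curvatures are

$${}^{(3)}R=\sum_{i<j}m_im_j-\tfrac12\sum_im_i^2,\qquad \bar R=\tfrac32(m_1m_2m_3)^{2/3}.\tag{5.6}$$

Put $m_i=x_i^{3/2}$. Schur's inequality and the arithmetic–geometric mean inequality give

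$$\sum_i x_i^3+3x_1x_2x_3\ge\sum_{i<j}x_ix_j(x_i+x_j)\ge2\sum_{i<j}(x_ix_j)^{3/2},$$

which says that ${}^{(3)}R\le\bar R$.

Take $\lambda\le-1$, $\Lambda=3H_\Lambda^2>0$, $\rho\ge0$ and $\rho+3p\ge0$. Equations (3.13) and (3.16) give $3H^2\ge\Lambda+\rho+\frac12\sigma^2$ and $\dot H\le H_\Lambda^2-H^2$. A Bianchi IX solution that is expanding at $t=0$ therefore satisfies, for as long as it exists,

$$H_\Lambda\le H\le H_\Lambda\coth H_\Lambda t,\qquad \rho+\tfrac12\sigma^2\le\frac{\Lambda}{\sinh^2H_\Lambda t}.\tag{5.7}$$

It cannot recollapse, and its shear decays exponentially. This is Wald's argument [17], with no restriction on the initial curvature. The corresponding result in topo-GR was obtained in [8].

### 5.5 Black holes

Isolated objects have non-compact leaves, on which $\chi(t)$ and $\zeta(t)$ are boundary data. The explicit solution (3.10) still applies.

More precisely, let $g$ solve (3.11) with $\rho_\lambda=-\frac12\lambda\chi(t)$ and with $\langle N\rangle$ replaced by a function $\nu(t)$. Suppose that $f$ solves (3.6) and that $\bar D_i\eta^i=-6\lambda(N-\nu)$. Then (3.9) and (3.10), with the same replacement, complete $g$ to a solution of (3.4).

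Such $f$ and $\eta$ exist on leaves $[r_0,\infty)\times S^2$ whenever $\chi\leq0$. Take

$$f=\frac{d\tilde r^2}{1-\chi\tilde r^2/6}+\tilde r^2d\Omega^2,\qquad \frac{\tilde r^2\,\partial_r\tilde r}{\sqrt{1-\chi\tilde r^2/6}}=\frac{\sqrt\gamma}{\sin\theta},\qquad \tilde r|_{r_0}=r_0>0 .\tag{5.8}$$

The function $\sqrt\gamma/\sin\theta$ is smooth and positive, and $\int\tilde r^2(1-\chi\tilde r^2/6)^{-1/2}d\tilde r$ is unbounded. So $\tilde r$ exists and increases for all $r\ge r_0$. One more radial integration gives $\eta$.

**Rotating black holes.** For $\chi=0$, equation (3.11) is Einstein's equation. The ingoing Kerr–Schild slices of a Kerr–Newman black hole are spacelike from some $r_0$ inside the event horizon out to infinity. Hence Kerr–Newman is an exact solution for every $\lambda$ and every spin, including extremality, and the auxiliary fields are smooth across the horizon. In [1] rotation was treated to first order.

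**A mass in an open universe.** There is also an exact solution on which the new term is active. Take $k=-1$, $\chi=-6/a^2$ and $\nu=1$, and let $a(t)$ solve (5.1) with $\rho=p=0$. For $r>2m>0$ put

$$ds^2=-N^2dt^2+\frac{(dr-HrN\,dt)^2}{U}+r^2d\Omega^2,\tag{5.9}$$

$$U=1-\frac{2m}{r}+\frac{r^2}{a^2},\qquad N=\sqrt{U}\int_r^\infty\frac{s\,ds}{a^2\,U(t,s)^{3/2}} .$$

The lapse tends to $1$ at infinity. Appendix B shows that this solves the vacuum equations for every $\lambda$.

The metric is Nolan's [18], written with the areal radius. In GR it generally needs a fluid source, whose role is played here by $T^{(\lambda)}_{ab}$. The flat McVittie metric solves the cuscuton equations in a similar way [19].

## 6 Conclusions

We have shown that spatial curvature can be suppressed by any amount without changing the speed of gravitational waves.

First, we found the **only lapse-linear potential term** that gives (1.1) without anisotropic stress. It rescales the curvature of the uniform geometry that has the same topology and volume as the leaf.

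Second, we derived this term from a **local covariant action** with no prior geometry. This is possible because three-dimensional Einstein metrics have no local freedom. The auxiliary metric therefore measures the global curvature without introducing a mode.

Third, we established **two degrees of freedom and linear stability**, and obtained exact black holes. Compared with [1], the allowed range of $\lambda$ grows from $|\lambda|<10^{-14}$ to all values, as far as the wave speed is concerned. Compared with topo-GR, the reference geometry and the additional modes are absent.

The result has limits. As in [1], complete cancellation corresponds to a particular value of a coupling, and we have not shown that this value is radiatively stable. For $\lambda k\ne0$ there is a preferred foliation with an elliptic lapse, which topo-GR avoids. The automatic determination of $\bar R$ needs closed leaves that admit a constant curvature metric. We have not analysed non-regular data or proved well-posedness of the nonlinear Cauchy problem.

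Since the perturbation equations are now fixed by an action, a natural next step is to repeat the analysis of [3] with $\lambda$ as a free parameter.

## Appendix A Derivation of the scalar quadratic Lagrangian

We work on the CMC leaves, which correspond to Bardeen's uniform-expansion gauge [20]. Choose spatial coordinates so that

$$N=1+\alpha,\qquad \gamma_{ij}=a^2(1+2\psi)\hat\gamma_{ij}.$$

Write $\delta=\delta n_f/n_f$, and let $\partial_iu$ be the fluid velocity relative to the normal. The harmonic has zero mean, so $V$, $H$ and $\rho_\lambda$ are unperturbed.

We have $\delta\,{}^{(3)}R=4q^2\psi$ and $\delta\rho=(\rho+p)\delta$. Equations (3.13), (3.15) and (4.8) then give

$$2q^2\psi=(\rho+p)\,\delta,\qquad \big[2q^2+3(\rho+p)\big]\alpha=-(1+3c_s^2)(\rho+p)\,\delta .\tag{A.1}$$

The momentum constraint determines the shear, and the first equation of (3.14) determines the shift. The continuity and Euler equations are

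$$\dot\delta=-3H\alpha+\frac{\kappa^2}{a^2}u,\qquad \partial_t(\mu u)=-\mu(\alpha+c_s^2\delta).\tag{A.2}$$

If $q=0$, then (A.1) gives $\delta=\alpha=0$, and (A.2) gives $u=0$. The remaining $\psi$ is generated by a conformal Killing field of $S^3$, so these modes are pure gauge.

Now let $q>0$. The background continuity equation implies $\dot Z=-H(1+3c_s^2)(Z-1)$. Combining this with (A.1),

$$3H\alpha=\frac{\dot Z}{Z}\,\delta,\qquad \alpha+c_s^2\delta=\frac1Z\Big(c_s^2-\frac{\rho+p}{2q^2}\Big)\delta .\tag{A.3}$$

In terms of $X=a^3n_f(\delta+3\psi)=a^3n_fZ\delta$ and $Q=\mu u$, equations (A.2) become

$$\dot X=\frac{a\,n_fZ\kappa^2}{\mu}\,Q,\qquad \dot Q=-\frac{\mu}{a^3n_fZ^2}\Big(c_s^2-\frac{\rho+p}{2q^2}\Big)X .\tag{A.4}$$

To fix the sign of the Lagrangian we need the symplectic form, to which (3.5) does not contribute. The gravitational part is $\delta\pi^{ij}\wedge\delta\gamma_{ij}=2\gamma_{ij}\delta\pi^{ij}\wedge\psi$. It vanishes, because (4.1) and $\delta\Theta=0$ make $\gamma_{ij}\delta\pi^{ij}$ a multiple of $\psi$.

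For scalar modes the fluid has the Lagrangian $\sqrt{-g}\,p(\mu)$, where $\partial_a\phi$ is $\mu$ times the four-velocity. The momentum conjugate to $\phi$ is $-\sqrt\gamma\,n_f$, and $\delta\phi=Q$. The canonical term is thus $-X\dot Q$, which equals $Q\dot X$ up to a total derivative.

So $Q$ is the momentum conjugate to $X$, and (A.4) fixes the quadratic Hamiltonian. Eliminating $Q$ gives (5.4).

## Appendix B Verification of the point-mass solution

Write $U=1-2m/r-kr^2/a^2$ with $k=-1$, and denote $\partial_r$ by a prime. The lapse in (5.9) satisfies

$$UN'=\tfrac12U'N+\frac{kr}{a^2}.\tag{B.1}$$

With $\beta^r=-HrN$ and $\dot U=2kHr^2/a^2$, this gives $\Theta_{ij}=H\gamma_{ij}$. The shear vanishes, so the momentum constraint holds. The leaves have

$${}^{(3)}R^r{}_r=\frac{2k}{a^2}-\frac{2m}{r^3},\qquad {}^{(3)}R^\theta{}_\theta=\frac{2k}{a^2}+\frac{m}{r^3}.\tag{B.2}$$

Hence ${}^{(3)}R=6k/a^2$, and the Hamiltonian constraint reduces to (5.1).

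Equation (B.1) and its derivative give

$$D^rD_rN=\tfrac12U''N+\frac{k}{a^2},\qquad D^\theta D_\theta N=\frac{U'}{2r}N+\frac{k}{a^2}.\tag{B.3}$$

Their difference is $-3mN/r^3=N\big({}^{(3)}R^r{}_r-{}^{(3)}R^\theta{}_\theta\big)$, which verifies (3.14).

Their trace gives $\Delta N=3k(1-N)/a^2$. Since $W=-3k/a^2$, the left side of (3.15) equals $-3k/a^2$. By (5.1), $\dot H=(1+\lambda)k/a^2$, so the right side has the same value. Thus (3.11) holds, and (5.8) supplies the auxiliary fields.
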